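\documentclass[leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\pt}{\partial}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Global solvability of the Navier-Stokes equations for large data and large forces in a critical weak Morrey space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cauchy problem for the Navier-Stokes equations in $\R^n$, $n\geq3$, is studied for data and forces of arbitrary size in scale critical classes. Let $p>2$ be close to $2$. We prove that every solenoidal initial velocity in the critical weak Morrey space $\MM^n_{p,\infty}$, and every force $\nabla\cdot F$ with $F$ bounded in time with values in $\MM^{n/2}_{p/2,\infty}$, admit a global weak mild solution which stays bounded in $\MM^n_{p,\infty}$ for all time. No smallness is assumed at any scale. The result applies to all data in $L^{n,\infty}(\R^n)$, to all forces bounded in $L^{\frac n3,\infty}(\R^n)$ for $n\geq 4$, and to all time dependent measures of bounded mass for $n=3$. The solutions are not unique, and no energy inequality is asserted. The proof combines a refinement of Meyer's estimate with a convex integration step which is performed at all scales simultaneously.
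\end{abstract}
\textbf{Key words:} Navier-Stokes equations, Large data, Weak Morrey spaces, Lorentz spaces
\\
\textbf{MSC(2020):} 35Q30; 76D05

%
\section{Introduction}
%
Let $n\geq3$. The subject of this paper is the Cauchy problem
\begin{equation*}\tag{N-S}
\left\{
\begin{split}
&\pt_tu-\Delta u+\nabla\cdot(u\otimes u)+\nabla\pi=f\qquad\text{in }\R^n\times(0,\infty),\\
&\Div u=0\qquad\text{in }\R^n\times(0,\infty),\\
&u(\cdot,0)=a\qquad\text{in }\R^n,
\end{split}\right.
\end{equation*}
for the velocity $u$ and the pressure $\pi$, with given initial velocity $a$ and external force $f$. A space of velocities is called critical if its norm is invariant under $a\mapsto\lambda a(\lambda\,\cdot)$. We ask whether (N-S) can be solved \emph{inside} a critical space when $a$ and $f$ are large.

For small data the answer is classical. The space $L^{n,\infty}(\R^n)$ was treated by Kozono and Yamazaki \cite{KY} and Barraza \cite{Barraza}, and the Morrey spaces by Kato \cite{Kato} and Taylor \cite{Taylor}. Meyer \cite{Meyer} and Yamazaki \cite{Yamazaki} found that the nonlinear Duhamel term is bounded on $L^\infty(0,\infty;L^{n,\infty})$ itself. Thus no auxiliary norm is needed, and forces without time decay are allowed. The same holds in the weak Morrey spaces $\MM^n_{p,\infty}$, $2<p\leq n$, a scale of critical spaces whose smallest member is $L^{n,\infty}$; see Lemari\'e-Rieusset \cite{LR} and Ferreira \cite{Ferreira}.

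Okabe and Tsutsui \cite{OT} construct a global weak mild solution when $a$ is small in $L^{n,\infty}$ and $f$ is small in $BC([0,\infty);L^{\frac n3,\infty})$, or in $BC([0,\infty);L^1)$ if $n=3$. They also obtain local solutions for large data, provided that the Stokes semigroup is strongly continuous at $a$ and that the singularities of $f$ are mild. These hypotheses again amount to smallness, now at small scales. For general large data they leave even local existence open.

Without smallness, the known results either concern special data or give up the critical bound. For $n=3$, Jia and \v Sver\'ak \cite{JS} solved (N-S) for large homogeneous data. Barker, Seregin and \v Sver\'ak \cite{BSS} constructed global weak solutions for all $a\in L^{3,\infty}$, and Lemari\'e-Rieusset \cite{LR} and Bradshaw and Tsai \cite{BT} did so for data in critical Morrey spaces. For these weak solutions the energy method gives scale invariant bounds on balls of radius at least $\sqrt t$, but not on smaller balls. For a large force of critical size, such as a moving point force in $\R^3$, the energy method does not apply, and we know of no general existence theorem even for weak solutions. Recent constructions in critical spaces \cite{CP,CDP,Fujii,CH,HQSZ} prove non-uniqueness. They start from specially designed data, or from data for which a solution is already known.

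The aim of this paper is to remove the smallness altogether, for exponents $p>2$ close to $2$. Firstly, we show that (N-S) has a global weak mild solution in $L^\infty(0,\infty;\MM^n_{p,\infty})$ for \emph{every} $a\in\MM^n_{p,\infty}$ and \emph{every} force in the corresponding critical class, with a bound depending only on the norms of the data. To our knowledge, this is the first theorem for $n\geq3$ which solves (N-S) for all data of a critical space within that same space.

Secondly, we apply this to the data and forces of \cite{OT}. Their global existence theorem for weak mild solutions remains true without smallness if the solution is measured in $\MM^n_{p,\infty}$ instead of $L^{n,\infty}$. Finally, we show that these solutions are abundant: they approximate every flow which the linear Stokes equations can produce from $a$ by means of an additional critical symmetric stress.

Two limitations should be stated at once. We do not reach $p=n$, so the existence of a solution bounded in $L^{n,\infty}$ itself is not settled here. Moreover, our solutions are of convex integration type. They are not unique, and we claim neither smoothness nor an energy inequality.

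Let us describe the method. The idea of cancelling a stress by the quadratic self-interaction of a concentrated flow is taken from Buckmaster and Vicol \cite{BV}, and concentration in time from Cheskidov and Luo \cite{CL}. Convex integration was used by Wiedemann \cite{Wiedemann} and by Burczak, Modena and Sz\'ekelyhidi \cite{BMS} to solve Cauchy problems for all data in $L^2$. As in \cite{CP,HQSZ}, we let the Stokes semigroup smooth out the quadratic stress of the small scale flow. In the schemes of \cite{BV,CL} the local Reynolds number grows from step to step, so that no critical norm stays bounded. We perform instead a \emph{single} step, with one fixed Reynolds number, at all scales at once. A stopping time argument selects the parabolic cells in which a given stress is large, and each such cell is answered, one time step later, by a train of thin shear pulses. The remaining stress is still large, but its Stokes response is small in $\dot B^{-1}_{\infty,\infty}$. A refinement of Meyer's estimate then shows that the new error lies in the same ball of the same critical space as the given stress. Since the construction is causal, the error can be fed back with a short delay, and the delay is finally sent to zero.

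In Section 2 we state the results. Section 3 collects the properties of weak Morrey spaces and proves the critical estimate. The trains of pulses are constructed in Section 4, and in Section 5 they are used to cancel a given stress. Theorems \ref{thm;main} and \ref{thm;dense} are proved in Section 6, and Theorem \ref{thm;lorentz} in Section 7.

%
\section{Results}
%
We write $B_\rho$ for a ball of radius $\rho$ with arbitrary center, $|E|$ for the Lebesgue measure of $E$, and $\PP$ for the Helmholtz projection. For a matrix field $F$ we put $(\nabla\cdot F)_i=\sum_j\pt_jF_{ij}$. For $1<r\leq m<\infty$, the weak Morrey space $\MM^m_{r,\infty}$ is defined by the quasi-norm
\begin{equation*}
\|g\|_{\MM^m_{r,\infty}}=\sup_{B_\rho}\ \sup_{H>0}\ \rho^{\frac nm-\frac nr}\,H\,\bigl|\{x\in B_\rho\,;\,|g(x)|>H\}\bigr|^{\frac1r}.
\end{equation*}
For $2<p\leq n$ we abbreviate
\begin{equation*}
Y=\MM^n_{p,\infty},\qquad X=\MM^{n/2}_{p/2,\infty},\qquad \YY=L^\infty(0,\infty;Y),\qquad \XX=L^\infty(0,\infty;X).
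\end{equation*}
Elements of $\XX$ and $\YY$ are understood to be measurable in $(t,x)$. The space $Y$ is critical for velocities and $X$ for stresses. They are $L^{n,\infty}$ and $L^{\frac n2,\infty}$ when $p=n$, and they grow as $p$ decreases. For $F\in\XX$ we set
\begin{equation*}
\BB F(t)=\int_0^te^{(t-s)\Delta}\PP\,\nabla\cdot F(s)\,ds;
\end{equation*}
see Subsection 3.2 for details.

\begin{definition}[Weak mild solution]
Let $a\in Y$ be solenoidal and let $f=\nabla\cdot F$ with $F\in\XX$. A function $u\in\YY$ is called a global weak mild solution of (N-S) if
\begin{equation*}\tag{IE}
u(t)=e^{t\Delta}a+\BB F(t)-\BB(u\otimes u)(t),\qquad t\geq0.
\end{equation*}
\end{definition}

\begin{remark}\rm
This is the integral equation used in \cite{Yamazaki,OT}. Those papers also require continuity in the critical norm for $t>0$, which we do not. Every weak mild solution belongs to $C([0,\infty);L^2_{loc})$, satisfies $u(0)=a$, and solves (N-S) in the sense of distributions; see Remark \ref{rem;cont}.
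\end{remark}

Throughout the rest of the paper we assume
\begin{equation}\label{eq;p}
n\geq3,\qquad 2<p<2+\frac{2}{16n+3}.
\end{equation}
No attempt has been made to optimize the upper bound. The letter $C$ denotes constants depending only on $n$ and $p$.

\begin{theorem}\label{thm;main}
For every solenoidal $a\in Y$ and every $F\in\XX$ there exists a global weak mild solution $u$ of (N-S) with $f=\nabla\cdot F$ such that
\begin{equation*}
\sup_{t\geq0}\|u(t)\|_Y\leq C\bigl(1+\|a\|_Y+\|F\|_{\XX}\bigr)^2.
\end{equation*}
\end{theorem}

For data in the Lorentz spaces this takes the following form.

\begin{theorem}\label{thm;lorentz}
Let $a\in L^{n,\infty}(\R^n)$ be solenoidal. If $n\geq4$, let $f\in L^\infty(0,\infty;L^{\frac n3,\infty})$. If $n=3$, let $f\in L^\infty(0,\infty;L^1)$ or, more generally, let $f(t)$ be a weakly measurable family of vector measures with uniformly bounded total variation. Then there exists $u\in\YY\cap C([0,\infty);L^2_{loc})$ such that
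\begin{equation*}
u(t)=e^{t\Delta}a+\int_0^t\PP e^{(t-s)\Delta}f(s)\,ds-\BB(u\otimes u)(t),\qquad t\geq 0.
\end{equation*}
In particular,
\begin{equation*}
\sup_{t\geq0}\ \sup_{B_\rho}\ \rho^{2-n}\int_{B_\rho}|u(t,x)|^2\,dx<\infty.
\end{equation*}
\end{theorem}

\begin{remark}\rm
(i) Theorem \ref{thm;lorentz} should be compared with \cite[Theorem 2.1 (i), (v)]{OT}, where $a$ and $f$ are small. Neither decay nor continuity of $f$ in time is required here.

(ii) In view of the recent constructions of blow-up with a smooth force \cite{OpenAI,LeiRen}, one cannot expect Theorem \ref{thm;lorentz} to hold with regular solutions. These works are not used below.
\end{remark}

The next theorem describes how many solutions there are.

\begin{theorem}\label{thm;dense}
Let $a$ and $F$ be as in Theorem \ref{thm;main}, let $G\in\XX$ be symmetric, and put $V=e^{t\Delta}a+\BB(F+G)$. Then there exist global weak mild solutions $u_1,u_2,\dots$ of (N-S), all with the data $a$ and $f=\nabla\cdot F$, such that
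\begin{equation*}
\lim_{i\to\infty}\ \sup_{0\leq t\leq T}\bigl|\bigl(u_i(t)-V(t),\varphi\bigr)\bigr|=0\qquad\text{for all }T>0,\ \varphi\in C_0^\infty(\R^n).
\end{equation*}
Consequently, for every $T>0$, infinitely many global weak mild solutions with these data are pairwise different on $(0,T)$.
\end{theorem}

\begin{remark}\rm
The norms $\|u_i\|_{\YY}$ are not claimed to be bounded in $i$. Taking $a=0$ and $f=0$, we see that the uniqueness of small solutions in $\YY$, which follows from the bilinear estimate of \cite{LR,Ferreira}, does not extend to large solutions, even for zero data.
\end{remark}

%
\section{Preliminaries}
%
\subsection{Weak Morrey spaces}
We put $q=p/2>1$. By definition, for all balls and all $H>0$,
\begin{equation*}
|\{|u|>H\}\cap B_\rho|\leq\Bigl(\frac{\|u\|_Y}{H}\Bigr)^p\rho^{n-p},\qquad
|\{|N|>H\}\cap B_\rho|\leq\Bigl(\frac{\|N\|_X}{H}\Bigr)^q\rho^{n-p}.
\end{equation*}
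It follows that $\|u\otimes v\|_X\leq C\|u\|_Y\|v\|_Y$. Both quasi-norms are equivalent to translation invariant norms, so that $\|e^{t\Delta}a\|_Y\leq C\|a\|_Y$. Integrating the distribution function, we obtain
\begin{equation}\label{eq;tail}
\int_{\{|N|>H\}\cap B_\rho}|N|\,dx\leq C\|N\|_X^q\,H^{1-q}\rho^{n-p}.
\end{equation}
The choice $H=\|N\|_X\rho^{-2}$ gives
\begin{equation}\label{eq;mass}
\int_{B_\rho}|N|\,dx\leq C\|N\|_X\,\rho^{n-2}.
\end{equation}

\begin{lemma}\label{lem;sum}
Let $L_j=c\,2^{-j}$, $j\in\Z$, with $c>0$. Suppose that the sets $A_j\subset\R^n$ satisfy $|A_j\cap B_\rho|\leq DL_j^p\rho^{n-p}$ for all balls. Then
\begin{equation*}
\Bigl\|\sum_jL_j^{-1}\one_{A_j}\Bigr\|_Y^2+\Bigl\|\sum_jL_j^{-2}\one_{A_j}\Bigr\|_X\leq CD^{2/p}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $s=1,2$. The terms with $L_j^{-s}\leq H/2$ add up to at most $H$. Hence the set where $\sum_jL_j^{-s}\one_{A_j}>H$ is contained in the union of the $A_j$ with $L_j^{-s}>H/2$. The part of this union in $B_\rho$ has measure at most $CDH^{-p/s}\rho^{n-p}$.
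\end{proof}

\begin{lemma}\label{lem;force}
Let $f$ be a vector measure with $|f|(B_\rho)\leq A\rho^{n-3}$ for all balls. Then $I(x)=\int|x-y|^{1-n}\,d|f|(y)$ satisfies $\|I\|_X\leq CA$.
\end{lemma}
\begin{proof}
The part of $I(x)$ coming from $|x-y|\geq r$ is at most $C_1Ar^{-2}$. Given $H$, choose $r$ so that $C_1Ar^{-2}=H/2$. If $\rho\geq r$, the remaining part has integral at most $CAr\rho^{n-3}$ over $B_\rho$. Therefore
\begin{equation*}
|\{I>H\}\cap B_\rho|\leq Cr^3\rho^{n-3}\leq Cr^p\rho^{n-p}.
\end{equation*}
If $\rho<r$, the last bound holds for $|B_\rho|$ itself. Since $r^p=C(A/H)^q$, the lemma follows.
\end{proof}

\subsection{Critical estimate}
Put $\ell_k=2^{-k}$, $k\in\Z$. A \emph{cell of generation $k$} is the product of a time interval $[i\ell_k^2,(i+1)\ell_k^2)$, $i=0,1,\dots$, and a dyadic cube of side $\ell_k$. The cells of generation $k$ with the same time interval form a \emph{layer}. Every cell is the union of $2^{n+2}$ cells of the next generation, its \emph{children}.

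Let $\{\Delta_k\}_{k\in\Z}$ be a homogeneous Littlewood-Paley decomposition, and let $K_k(t,x)$ be the kernel of $\Delta_ke^{t\Delta}\PP\,\nabla\cdot$, acting on matrix fields. For all $i,j,m\geq0$ and $t>0$ we have
\begin{equation}\label{eq;kernel}
|\pt_t^i\nabla^jK_k(t,x)|\leq C_{i,j,m}\,\ell_k^{-n-1-2i-j}\Bigl(1+\frac{\sqrt t+|x|}{\ell_k}\Bigr)^{-m}.
\end{equation}
The kernel of $\Delta_ke^{t\Delta}\PP$ obeys the same bounds with an additional factor $\ell_k$. Since $\PP\nabla=0$, the kernel $K_k(t,x)$ annihilates the identity matrix. We write
\begin{equation*}
\BB_kN(t,x)=\int_0^t\!\!\int_{\R^n}K_k(t-s,x-y)N(s,y)\,dy\,ds,\qquad \BB N=\sum_{k\in\Z}\BB_kN.
\end{equation*}
By \eqref{eq;mass}, this agrees for $N\in\XX$ with the usual definition of $\BB N$ through the Oseen kernel. From \eqref{eq;kernel} and Minkowski's inequality we get
\begin{gather}
\|\BB_kN\|_\infty\leq C\ell_k\|N\|_\infty,\label{eq;Binfty}\\
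\int_{B_\rho}|\BB_kN(t)|\,dx\leq C\min\{\ell_k,t/\ell_k\}\ \operatorname*{ess\,sup}_{s>0}\ \sup_{B_\rho'}\int_{B_\rho'}|N(s)|\,dx,\label{eq;Bone}
\end{gather}
where $\|\cdot\|_\infty$ is the supremum in space and time.

\begin{lemma}\label{lem;cell}
Suppose that $\int_P|N|\leq\kappa\ell_k^n$ for all cells $P$ of generation $k$. Then $\ell_k\|\BB_kN\|_\infty\leq C\kappa$. The same conclusion holds if $N$ is smooth and bounded and $\int_P|\nabla\cdot N|\leq\kappa\ell_k^{n-1}$ for all such $P$.
\end{lemma}
\begin{proof}
Split the integral defining $\BB_kN$ into cells and use \eqref{eq;kernel} with $m=n+3$. In the second case, first move the divergence onto $N$.
\end{proof}

By \eqref{eq;mass}, every $N\in\XX$ satisfies the first hypothesis with $\kappa=C\|N\|_{\XX}$.

\begin{lemma}\label{lem;compact}
For all $T$ and $B_\rho$, the operator $\BB$ maps bounded subsets of $\XX$ to precompact subsets of $C([0,T];L^1(B_\rho))$, and $\BB N(0)=0$. If $N_i$ is bounded in $\XX$ and $N_i\to N$ in $L^1_{loc}([0,\infty)\times\R^n)$, then $\BB N_i\to\BB N$ in $C([0,T];L^1(B_\rho))$.
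\end{lemma}
\begin{proof}
By \eqref{eq;Bone} and \eqref{eq;mass}, the series $\sum_k\BB_kN$ converges in $C([0,T];L^1(B_\rho))$, uniformly for $N$ in a bounded set. For fixed $k$, the functions $\BB_kN$ are uniformly bounded and uniformly Lipschitz in $(t,x)$ by \eqref{eq;kernel} and \eqref{eq;mass}. This gives the compactness. In the second assertion $\BB_kN_i\to\BB_kN$ pointwise for each $k$, because $K_k$ decays rapidly.
\end{proof}

The following lemma refines the estimate of Meyer \cite{Meyer}, in the spirit of the improved Sobolev inequalities of G\'erard, Meyer and Oru \cite{GMO}.

\begin{lemma}\label{lem;Meyer}
Let $N\in\XX$ and suppose that $\ell_k\|\BB_kN\|_\infty\leq\beta$ for all $k\in\Z$. Then
\begin{equation*}
\sup_{t\geq0}\|\BB N(t)\|_Y^2\leq C\beta\|N\|_{\XX}.
\end{equation*}
In particular, $\sup_{t\geq 0}\|\BB N(t)\|_Y\leq C\|N\|_{\XX}$ for every $N\in\XX$.
\end{lemma}
\begin{proof}
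Let $r$ be a power of $2$. Write $N=N'+N''$, where $N'$ is the part of $N$ on which $|N|\leq\beta r^{-2}$. By the hypothesis and \eqref{eq;Binfty},
\begin{equation*}
\sum_{\ell_k\geq r}\|\BB_kN\|_\infty+\sum_{\ell_k<r}\|\BB_kN'\|_\infty\leq C_2\frac\beta r.
\end{equation*}
By \eqref{eq;Bone} and \eqref{eq;tail},
\begin{equation*}
\sum_{\ell_k<r}\int_{B_\rho}|\BB_kN''(t)|\,dx\leq Cr\|N\|_{\XX}^q(\beta r^{-2})^{1-q}\rho^{n-p}.
\end{equation*}
Given $H>0$, choose $r$ so that $H/4<C_2\beta/r\leq H/2$. Chebyshev's inequality yields
\begin{equation*}
|\{|\BB N(t)|>H\}\cap B_\rho|\leq CH^{-1}r^{p-1}\beta^{1-q}\|N\|_{\XX}^q\rho^{n-p}\leq C\bigl(\beta\|N\|_{\XX}\bigr)^qH^{-p}\rho^{n-p}.
\end{equation*}
This is the first assertion. The second follows from Lemma \ref{lem;cell}.
\end{proof}

\begin{remark}\label{rem;cont}\rm
Since $p>2$, a sequence which is bounded in $Y$ and converges in $L^1_{loc}$ converges in $L^2_{loc}$. Hence $e^{t\Delta}a$ and $\BB N$ belong to $C([0,\infty);L^2_{loc})$ for $a\in Y$ and $N\in\XX$. Also, $\BB N$ is a solenoidal distributional solution of the Stokes equations with the force $\nabla\cdot N$.
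\end{remark}

%
\section{Trains of thin shear pulses}
%
From now on $\lambda$ is a sufficiently large power of $2$, and constants do not depend on $\lambda$. We put
\begin{equation}\label{eq;param}
h=\lambda^{-4},\qquad\mu=\lambda^{-16},\qquad M=\lambda^6,\qquad\eta=M\mu^{n-2}.
\end{equation}
Our building block is a shear layer of thickness $h$ and velocity $\lambda^5$ which lasts for the time $h^2$. Its Reynolds number $\lambda^5h=\lambda$ is large, so its viscous stress is small compared with its quadratic stress. On the other hand, it is so thin and so short-lived that the integral $\lambda^{10}h^3=\lambda^{-2}$ of the quadratic stress is small.

\begin{lemma}\label{lem;pulse}
There exist a smooth solenoidal field $b$ and a smooth symmetric matrix field $R^0$, both compactly supported in $(0,h^2)\times S$ with $S=\{|x|<1,\ |x_2|<h\}$, such that $(\pt_t-\Delta)b=\nabla\cdot R^0$,
\begin{equation}\label{eq;bbounds}
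|b|\leq C\lambda^5,\qquad|R^0|\leq C\lambda^9,\qquad|\nabla\cdot(b\otimes b)|\leq C\lambda^{10},
\end{equation}
and, with a constant $c_*$ independent of $\lambda$,
\begin{equation}\label{eq;bstress}
\iint b\otimes b\,dx\,dt=\lambda^{-2}\bigl(e_1\otimes e_1+c_*h^2e_2\otimes e_2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $x'=(x_1,x_3,\dots,x_n)$. Fix $\theta\in C_0^\infty((-\frac12,\frac12))$, $\chi\in C_0^\infty(\{|x'|<\frac12\})$ and $g\in C_0^\infty((0,1))$ with $\|\theta''\|_2=\|\chi\|_2=\|g\|_2=1$. Put
\begin{gather*}
\xi=\lambda^5h^2\,\theta(x_2/h)\chi(x')g(t/h^2),\qquad b=\pt_2^2\xi\,e_1-\pt_1\pt_2\xi\,e_2,\\
\Psi=\pt_2\xi\,(e_1\otimes e_2+e_2\otimes e_1)-2\pt_1\xi\,e_2\otimes e_2.
\end{gather*}
Then $\Div b=0$ and $\nabla\cdot\Psi=b$. The field $R^0=(\pt_t-\Delta)\Psi$ is bounded by $C\lambda^5h^{-1}=C\lambda^9$. We have $|b_1|\leq C\lambda^5$ and $|b_2|\leq C\lambda^5h$, and only $\pt_2$ costs a factor $h^{-1}$. Hence $b\cdot\nabla b=b_1\pt_1b+b_2\pt_2b$ is bounded by $C\lambda^{10}$. Finally, \eqref{eq;bstress} holds with $c_*=\|\theta'\|_2^2\|\pt_1\chi\|_2^2$, since $\int\theta'\theta''=0$.
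\end{proof}

A \emph{pulse of size $L$} is a field
\begin{equation*}
\gamma L^{-1}\,O\,b\bigl(L^{-2}(t-t_0),\,L^{-1}O^T(x-x_0)\bigr),
\end{equation*}
where $O$ is an orthogonal matrix and $0<\gamma\leq4$. We call $x_0$ its site and $x_0+LOS$ its slab, and we say that it is active for $t_0<t<t_0+h^2L^2$. It solves the heat equation with the right-hand side $\nabla\cdot(\gamma L^{-2}OR^0O^T)$, where $R^0$ is evaluated at the same point as $b$. We call this symmetric matrix field its \emph{viscous stress}.

\begin{lemma}\label{lem;train}
Let $P$ be a cell whose cube has side $\ell$ and center $x_P$, and put $L=\mu\ell$. Let $\Sigma$ be a symmetric matrix with $|\Sigma|\leq4\eta\ell^n$. Then there exists a finite sum $w$ of pulses of size $L$, with pairwise disjoint supports contained in $P$, which has the following properties.

(i) $\Sigma+\iint w\otimes w=8\eta\ell^nI$. In particular, $\iint|w|^2\leq C\eta\ell^n$.

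(ii) All slabs lie within distance $4n\lambda^{-8}\ell$ of $x_P$, and at most $n$ pulses are active at each time.

(iii) If $P'$ is a cell whose cube has side $r\leq\ell$, then
\begin{align*}
\int_{P'}|w|^2&\leq C\lambda^{-2}\min\Bigl\{1,\frac{\lambda^8L}{r}\Bigr\}r^n&&\text{if }r\geq L,\\
\int_{P'}|\nabla\cdot(w\otimes w)|&\leq C\lambda^{-2}\min\Bigl\{1,\frac{r}{hL}\Bigr\}r^{n-1}&&\text{if }r<L.
\end{align*}
\end{lemma}
\begin{proof}
Write $\Sigma=\eta\ell^n\sum_{i=1}^n\sigma_i\,\omega_i\otimes\omega_i$ with an orthonormal basis $\{\omega_i\}$ and $|\sigma_i|\leq4$. Indices are taken modulo $n$. For large $\lambda$, the linear system
\begin{equation*}
\gamma_i^2+c_*h^2\gamma_{i-1}^2=8-\sigma_i,\qquad i=1,\dots,n,
\end{equation*}
has a solution with $3\leq\gamma_i^2\leq13$. Choose orthogonal matrices $O_i$ with $O_ie_1=\omega_i$ and $O_ie_2=\omega_{i+1}$.

Let $t_P$ be the initial time of $P$. For
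\begin{equation*}
1\leq i\leq n,\qquad1\leq\alpha\leq\lambda^8,\qquad0\leq\nu<\mu^{-2},
\end{equation*}
take the pulse of size $L$ with $\gamma=\gamma_i$, $O=O_i$ and
\begin{equation*}
x_0=x_P+3\bigl((i-1)\lambda^8+\alpha\bigr)Le_1,\qquad t_0=t_P+\bigl(\nu+(\alpha-1)h^2\bigr)L^2.
\end{equation*}
Let $w$ be the sum of these pulses. Thus the sites lie on a line at mutual distances at least $3L$, and each site fires once in every period $L^2$. Since $\lambda^8h^2=1$, the pulses with a fixed $i$ follow one another in time. This gives the disjointness and (ii).

For each $i$ there are $\lambda^8\mu^{-2}$ pulses, and $\lambda^8\mu^{-2}\cdot\lambda^{-2}L^n=\eta\ell^n$. Hence \eqref{eq;bstress} gives
\begin{equation*}
\iint w\otimes w=\eta\ell^n\sum_i\bigl(\gamma_i^2+c_*h^2\gamma_{i-1}^2\bigr)\omega_i\otimes\omega_i,
\end{equation*}
which is (i).

If $r\geq L$, the cell $P'$ meets the slabs of at most $C\min\{r/L,\lambda^8\}$ sites, and at most $C(r/L)^2$ pulses of each site. Therefore
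\begin{equation*}
\int_{P'}|w|^2\leq C\lambda^{-2}L^{n-2}r^2\min\{r/L,\lambda^8\}.
\end{equation*}
The first estimate in (iii) follows, because $(L/r)^{n-2}\leq L/r$. If $r<L$, the cell $P'$ meets a bounded number of pulses, each in a set of measure at most $Cr^{n-1}\min\{r,hL\}^3$. On this set $|\nabla\cdot(w\otimes w)|\leq C\lambda^{10}L^{-3}$. Since $\lambda^{10}h^3=\lambda^{-2}$, the second estimate follows.
\end{proof}

For each pair $(P,\Sigma)$ we fix one such $w$, and call it the \emph{train} for $(P,\Sigma)$.

%
\section{Cancellation of a given stress}
%
Put
\begin{equation*}
\delta=(16n+4)\frac{p-2}{p}.
\end{equation*}
Condition \eqref{eq;p} means exactly that $0<\delta<1$. Let $\mathcal K$ be the set of all symmetric matrix fields $N\in\XX$ with $\|N\|_{\XX}\leq M$. A map defined on $\mathcal K$ is called \emph{causal} if, for every $T$, the restriction of its value to $0<t<T$ depends only on the restriction of $N$ to $0<t<T$.

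\begin{proposition}\label{prop;main}
There exists a causal map which assigns to $N\in\mathcal K$ symmetric matrix fields $W,R\in\XX$ such that the velocities
\begin{equation*}
w=\BB R,\qquad v=-\BB(N+W)
\end{equation*}
satisfy, for all $t\geq0$, $k\in\Z$ and all balls,
\begin{gather}
\|w(t)\|_Y^2+\|W\|_{\XX}\leq C\lambda^{6+\delta},\label{eq;P1}\\
\|R\|_{\XX}+\|w\otimes w-W\|_{\XX}\leq C\lambda^{5+\delta},\label{eq;P2}\\
\int_{B_\rho}|w(t)|\,dx\leq C\lambda^{-11}t^{\frac{p-1}2}\rho^{n-p},\label{eq;P3}\\
\ell_k\|\BB_k(N+W)\|_\infty\leq C\lambda^{-2}\log\lambda,\label{eq;P4}\\
\|v(t)\|_Y^2\leq C\lambda^{4+\delta}\log\lambda.\label{eq;P5}
\end{gather}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Heavy cells}
A cell $Q$ of generation $j$ is called \emph{heavy} if $\int_Q|N|>\eta\ell_j^n$. Let $\HH_j$ be the set of these cells. For $\rho\geq\ell_j$, let $\nu_j(\rho)$ be the largest number of heavy cells in one layer of generation $j$ whose cubes meet a ball of radius $\rho$. Counting all cubes, and using \eqref{eq;mass}, we get
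\begin{equation}\label{eq;count1}
\nu_j(\rho)\leq C\min\Bigl\{\Bigl(\frac\rho{\ell_j}\Bigr)^n,\ \frac M\eta\Bigl(\frac\rho{\ell_j}\Bigr)^{n-2}\Bigr\}.
\end{equation}
In a heavy cell, the set where $|N|>\frac12\eta\ell_j^{-2}$ contributes more than $\frac12\eta\ell_j^n$ to $\int_Q|N|$. Hence \eqref{eq;tail} gives also
\begin{equation}\label{eq;count2}
\nu_j(\rho)\leq C\Bigl(\frac M\eta\Bigr)^q\Bigl(\frac\rho{\ell_j}\Bigr)^{n-p}.
\end{equation}
So the union of $\HH_j$ has measure $O(\ell_j^p)$ in each bounded set as $j\to\infty$. By the Borel-Cantelli lemma, almost every point lies in only finitely many heavy cells of generation $j\geq0$.

For a heavy cell $Q$, let $N_Q$ be the restriction of $N$ to those points of $Q$ which lie in no smaller heavy cell. Let $E_k$ be the set of points which lie in no heavy cell of generation $j\geq k$. Then, for every $k\in\Z$,
\begin{equation}\label{eq;decomp}
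N=N\one_{E_k}+\sum_{j\geq k}\sum_{Q\in\HH_j}N_Q\qquad\text{almost everywhere},
\end{equation}
and the terms are carried by disjoint sets. The field $N_Q$ vanishes on the heavy children of $Q$. Thus
\begin{equation}\label{eq;NQ}
\int|N_Q|\leq2^{n+2}\eta(\ell_j/2)^n=4\eta\ell_j^n,\qquad Q\in\HH_j.
\end{equation}

For $Q\in\HH_j$, let $Q^+$ be the cell with the same cube in the next layer. Let $w_Q$ be the train for $(Q^+,\int N_Q)$, and let $R_Q$ be the sum of the viscous stresses of its pulses. We define
\begin{gather*}
w_j=\sum_{Q\in\HH_j}w_Q,\qquad W_j=w_j\otimes w_j=\sum_{Q\in\HH_j}w_Q\otimes w_Q,\\
W=\sum_{j\in\Z}W_j,\qquad R=\sum_{j\in\Z}\sum_{Q\in\HH_j}R_Q.
\end{gather*}
The train $w_Q$ is determined by $N|_Q$ and starts only after $Q$ has ended. Hence the map $N\mapsto(W,R)$ is causal. Note also that $w_j(t)=0$ unless $\ell_j^2\leq t$.

\subsection{Size of the pulses; proof of \eqref{eq;P1}, \eqref{eq;P2} and \eqref{eq;P3}}
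Put $L_j=\mu\ell_j$, and let $A_j(t)$ be the union of the slabs of those pulses of $w_j$ which are active at time $t$. We claim that
\begin{equation}\label{eq;Aj}
|A_j(t)\cap B_\rho|\leq CDL_j^p\rho^{n-p}\quad\text{for all balls},\qquad D=h\mu^{-n(q-1)}.
\end{equation}
Let first $\rho\geq\ell_j$. Each train has at most $n$ active slabs, each of measure at most $ChL_j^n$. Since $M/\eta=\mu^{2-n}$, the estimate \eqref{eq;count2} gives
\begin{equation*}
|A_j(t)\cap B_\rho|\leq ChL_j^n\,\mu^{-q(n-2)}\mu^{n-p}(\rho/L_j)^{n-p},
\end{equation*}
which is \eqref{eq;Aj}. If $\rho<\ell_j$, the ball meets a bounded number of active slabs. Each of them meets it in a set of measure at most
\begin{equation*}
ChL_j\min\{\rho,L_j\}^{n-1}\leq ChL_j^p\rho^{n-p},
\end{equation*}
and $h\leq D$. This proves the claim. From \eqref{eq;param} we compute
\begin{equation}\label{eq;D}
\lambda^{10}D^{2/p}=\lambda^{6+\delta},\qquad\text{and in particular}\quad D\leq1.
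\end{equation}

Put $Z_s=\sum_jL_j^{-s}\one_{A_j(t)}$. By \eqref{eq;bbounds},
\begin{equation*}
\sum_j|w_j|\leq C\lambda^5Z_1,\qquad\sum_j|W_j|\leq C\lambda^{10}Z_2,\qquad\sum_j\sum_{Q\in\HH_j}|R_Q|\leq C\lambda^9Z_2.
\end{equation*}
By \eqref{eq;Aj} and $p>2$, all these series converge in $L^1_{loc}$, locally uniformly in time. Each $w_Q$ is smooth, solenoidal and compactly supported in $t>0$, so that $w_Q=\BB R_Q$. Lemma \ref{lem;compact} then shows that $w=\BB R=\sum_jw_j$. Lemma \ref{lem;sum} and \eqref{eq;D} now give \eqref{eq;P1} and the bound for $R$ in \eqref{eq;P2}. Moreover,
\begin{equation*}
\int_{B_\rho}|w(t)|\,dx\leq C\lambda^5D\rho^{n-p}\sum_{\ell_j^2\leq t}L_j^{p-1}\leq C\lambda^5\mu^{p-1}t^{\frac{p-1}2}\rho^{n-p},
\end{equation*}
which implies \eqref{eq;P3}.

It remains to estimate the products of different generations. Let $i<j$. The center of a dyadic cube of side $\ell_i$ belongs to $\ell_j\Z^n$. Its distance from the center of any dyadic cube of side $\ell_j$ is therefore at least $\ell_j/2$. By Lemma \ref{lem;train} (ii), the sets $A_i(t)$ and $A_j(t)$ can intersect only if $\ell_j/2\leq8n\lambda^{-8}\ell_i$. Consequently
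\begin{equation*}
|w\otimes w-W|\leq2\sum_j|w_j|\sum_{i<j}|w_i|\leq C\lambda^{10}\lambda^{-8}Z_2.
\end{equation*}
Another application of Lemma \ref{lem;sum} completes the proof of \eqref{eq;P2}.

\subsection{The Stokes response; proof of \eqref{eq;P4} and \eqref{eq;P5}}
Fix $k\in\Z$ and put $r=\ell_k$. For a heavy cell $Q$ let $T_Q=N_Q+w_Q\otimes w_Q$. By \eqref{eq;decomp},
\begin{equation}\label{eq;three}
N+W=N\one_{E_k}+\sum_{j<k}W_j+\sum_{j\geq k}T_j,\qquad T_j=\sum_{Q\in\HH_j}T_Q.
\end{equation}
Since $|N|+\sum_j|W_j|\in\XX$, we may apply $\BB_k$ term by term.

\medskip
\textit{The first term.} The set $E_k$ meets only those cells of generation $k$ which are not heavy. Lemma \ref{lem;cell} therefore gives
\begin{equation}\label{eq;first}
r\|\BB_k(N\one_{E_k})\|_\infty\leq C\eta.
\end{equation}

\textit{Coarse generations.} Let $j<k$. A cell of generation $k$ meets at most one train of generation $j$. By Lemma \ref{lem;train} (iii) and the two parts of Lemma \ref{lem;cell},
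\begin{equation*}
r\|\BB_kW_j\|_\infty\leq C\lambda^{-2}\min\Bigl\{1,\ \frac{\lambda^8L_j}{r},\ \frac{r}{hL_j}\Bigr\}.
\end{equation*}
The minimum equals $1$ for $O(\log\lambda)$ values of $j$, and decays geometrically on both sides of this range. Hence
\begin{equation}\label{eq;coarse}
\sum_{j<k}r\|\BB_kW_j\|_\infty\leq C\lambda^{-2}\log\lambda.
\end{equation}

\textit{Fine generations.} Let $j\geq k$, $\ell=\ell_j$ and $Q\in\HH_j$. By \eqref{eq;NQ} and Lemma \ref{lem;train} (i), the field $T_Q$ vanishes outside $Q\cup Q^+$, and
\begin{equation*}
\int|T_Q|\leq C\eta\ell^n,\qquad\int T_Q=8\eta\ell^nI.
\end{equation*}
Fix $(t,x)$. Let $P$ be the cell of generation $k$ which contains $Q$, and put $\varpi_P=(1+d_P/r)^{-n-3}$, where $d_P$ is the parabolic distance from $(t,x)$ to $P$. Note that $\sum_P\varpi_P\leq C$.

Suppose that $Q^+$ ends no later than $t$. Then $K_k(t-s,x-y)$ is smooth for $(s,y)\in Q\cup Q^+$, and by \eqref{eq;kernel} its oscillation there is at most $Cr^{-n-1}(\ell/r)\varpi_P$. Since $K_k$ annihilates $I$, we may subtract from the kernel its value at one point of $Q$. This gives
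\begin{equation*}
|\BB_kT_Q(t,x)|\leq C\eta\ell^nr^{-n-1}\frac\ell r\,\varpi_P.
\end{equation*}
Apart from these cells, only the cells in two layers contribute to $\BB_kT_j(t,x)$. For them the same bound holds without the factor $\ell/r$. The cell $P$ meets $(r/\ell)^2$ layers of generation $j$, and contains at most $\nu_j(nr)$ heavy cells of each layer. Summing over $Q$, and using \eqref{eq;count1}, we obtain
\begin{equation*}
r\|\BB_kT_j\|_\infty\leq C\eta\Bigl(\frac\ell r\Bigr)^n\nu_j(nr)\Bigl(\frac r\ell+2\Bigr)\leq C\min\Bigl\{\eta\,\frac r\ell,\ M\,\frac\ell r\Bigr\}.
\end{equation*}
Therefore
\begin{equation}\label{eq;fine}
\sum_{j\geq k}r\|\BB_kT_j\|_\infty\leq C\sqrt{\eta M}.
\end{equation}

Since $n\geq3$, we have $\eta\leq\sqrt{\eta M}=\lambda^6\mu^{\frac{n-2}2}\leq\lambda^{-2}$. Thus \eqref{eq;three}, \eqref{eq;first}, \eqref{eq;coarse} and \eqref{eq;fine} prove \eqref{eq;P4}. Finally, $\|N+W\|_{\XX}\leq C\lambda^{6+\delta}$ by \eqref{eq;P1}, so \eqref{eq;P5} follows from \eqref{eq;P4} and Lemma \ref{lem;Meyer}. The proof of Proposition \ref{prop;main} is complete.\qed

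%
\section{Proof of Theorems \ref{thm;main} and \ref{thm;dense}}
%
Let $a$, $F$, $G$ and $V=e^{t\Delta}a+\BB(F+G)$ be as in Theorem \ref{thm;dense}. For Theorem \ref{thm;main} we take $G=0$. By Lemma \ref{lem;Meyer},
\begin{equation}\label{eq;V}
\sup_{t\geq0}\|V(t)\|_Y\leq C\bigl(\|a\|_Y+\|F\|_{\XX}+\|G\|_{\XX}\bigr).
\end{equation}
Let $\lambda$ be a power of $2$, larger than a constant depending only on $n$ and $p$, such that
\begin{equation}\label{eq;lambda}
\sup_{t\geq0}\|V(t)\|_Y\leq\lambda^2,\qquad\|G\|_{\XX}\leq\lambda^5.
\end{equation}

\subsection{An invariant ball of stresses}
For $N\in\mathcal K$, let $W$, $R$, $w$ and $v$ be given by Proposition \ref{prop;main}. We define
\begin{equation*}
u[N]=V+v+w,\qquad\Phi(N)=G+R+u[N]\otimes u[N]-W.
\end{equation*}
The map $\Phi$ is causal, and $\Phi(N)$ is symmetric. We have
\begin{equation}\label{eq;uV}
u[N]-V=-\BB(N+W-R)
\end{equation}
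and $N+W-R=G+u[N]\otimes u[N]+N-\Phi(N)$. Hence
\begin{equation}\label{eq;defect}
u[N]=e^{t\Delta}a+\BB F-\BB\bigl(u[N]\otimes u[N]\bigr)+\BB\bigl(\Phi(N)-N\bigr).
\end{equation}
By \eqref{eq;lambda}, \eqref{eq;P5} and \eqref{eq;P1},
\begin{equation}\label{eq;ubound}
\|V(t)+v(t)\|_Y\leq C\lambda^{2+\frac\delta2}\sqrt{\log\lambda},\qquad\|w(t)\|_Y+\|u[N](t)\|_Y\leq C\lambda^{3+\frac\delta2}.
\end{equation}
Together with \eqref{eq;P2}, this gives
\begin{equation*}
\begin{split}
\|\Phi(N)\|_{\XX}&\leq C\Bigl(\|G\|_{\XX}+\|R\|_{\XX}+\|w\otimes w-W\|_{\XX}+\|V+v\|_{\YY}\bigl(\|V+v\|_{\YY}+\|w\|_{\YY}\bigr)\Bigr)\\
&\leq C\lambda^{5+\delta}\sqrt{\log\lambda}.
\end{split}
\end{equation*}
Since $\delta<1$, the right-hand side is at most $\lambda^6=M$ when $\lambda$ is large. Thus $\Phi$ maps $\mathcal K$ into itself.

\subsection{Feedback with delay}
The map $\Phi$ need not be continuous. We use its causality instead, as in Tonelli's method for ordinary differential equations. All functions are extended by zero to $t<0$. For $\tau>0$ put
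\begin{equation*}
N_0=0,\qquad N_{i+1}(t)=\Phi(N_i)(t-\tau),\quad i=0,1,2,\dots.
\end{equation*}
Then $N_i\in\mathcal K$. By causality and induction, $N_{i+1}=N_i$ for $t<(i+1)\tau$. Hence the sequence stabilizes on every bounded time interval. Its limit $N^\tau$ belongs to $\mathcal K$ and satisfies
\begin{equation*}
N^\tau(t)=\Phi(N^\tau)(t-\tau).
\end{equation*}
Put $u^\tau=u[N^\tau]$ and $z^\tau=\BB\Phi(N^\tau)$. Since $\BB$ commutes with delays, \eqref{eq;defect} becomes
\begin{equation}\label{eq;approx}
u^\tau(t)=e^{t\Delta}a+\BB F(t)-\BB(u^\tau\otimes u^\tau)(t)+z^\tau(t)-z^\tau(t-\tau).
\end{equation}

We now keep $\lambda$ fixed and let $\tau\to0$. By Lemma \ref{lem;compact}, the functions $z^\tau$ are equicontinuous in time with values in $L^1_{loc}$, and they vanish at $t=0$. So the last two terms of \eqref{eq;approx} together tend to zero in $C([0,T];L^1_{loc})$ for every $T$. By \eqref{eq;uV} and the same lemma, a subsequence of $u^\tau$ converges in all these spaces to a function $u$. By \eqref{eq;ubound} and Fatou's lemma,
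\begin{equation}\label{eq;final}
\sup_{t\geq0}\|u(t)\|_Y\leq C\lambda^{3+\frac\delta2}.
\end{equation}
Since $p>2$ and $u^\tau(t)$ is bounded in $Y$, the convergence takes place in $C([0,T];L^2_{loc})$. Thus $u^\tau\otimes u^\tau$ is bounded in $\XX$ and converges to $u\otimes u$ in $L^1_{loc}$. By Lemma \ref{lem;compact} we may pass to the limit in \eqref{eq;approx}. We conclude that $u$ satisfies (IE).

Let $G=0$, and let $\lambda$ be the smallest admissible power of $2$. Then $\lambda^2\leq C(1+\|a\|_Y+\|F\|_{\XX})$ by \eqref{eq;V}. Hence \eqref{eq;final} gives the estimate of Theorem \ref{thm;main}, which is now proved.\qed

\subsection{Approximation and non-uniqueness}
Let $\varphi\in C_0^\infty(\R^n)$, and let $\widetilde\Delta_k=\Delta_{k-1}+\Delta_k+\Delta_{k+1}$. The series $\sum_k\ell_k^{-1}\|\widetilde\Delta_k\varphi\|_1$ converges. Hence \eqref{eq;P4} and \eqref{eq;P3} show that, for every $N\in\mathcal K$,
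\begin{equation*}
\sup_{0\leq t\leq T}\bigl|\bigl(u[N](t)-V(t),\varphi\bigr)\bigr|\leq C_{T,\varphi}\,\lambda^{-2}\log\lambda.
\end{equation*}
This bound passes to the solution $u$ constructed above. Every sufficiently large power $\lambda$ of $2$ is admissible. Letting $\lambda\to\infty$, we obtain the sequence required in Theorem \ref{thm;dense}.

For the last assertion, fix a nonzero solenoidal $\phi\in C_0^\infty((0,T)\times\R^n)$ and put $g=(\pt_t-\Delta)\phi$. Let $\mathcal E$ be the fundamental solution of $\Delta$, and define
\begin{equation*}
G_{ij}=\pt_j\mathcal E*g_i+\pt_i\mathcal E*g_j.
\end{equation*}
Then $G$ is symmetric, and $G\in\XX$ by Lemma \ref{lem;force}. Since $\Div g=0$, we have $\nabla\cdot G=g$ and $\BB G=\phi$. Thus each of the functions $e^{t\Delta}a+\BB F+c\phi$, $c\in\R$, is a limit of weak mild solutions in the sense of distributions on $(0,T)\times\R^n$. A finite set of distributions is closed, so there are infinitely many different solutions on $(0,T)$. Theorem \ref{thm;dense} is proved.\qed

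%
\section{Proof of Theorem \ref{thm;lorentz}}
%
For $a\in L^{n,\infty}$ and $H>0$ we have
\begin{equation*}
|\{|a|>H\}\cap B_\rho|\leq C\min\bigl\{\rho^n,\ (\|a\|_{n,\infty}/H)^n\bigr\}\leq C(\|a\|_{n,\infty}/H)^p\rho^{n-p}.
\end{equation*}
Hence $a\in Y$. In each of the cases considered for $f$, there is a constant $A$ such that $|f(t)|(B_\rho)\leq A\rho^{n-3}$ for all balls and almost all $t$. Put $F_{ij}(t)=\pt_j\mathcal E*f_i(t)$. Then $F\in\XX$ by Lemma \ref{lem;force}, and $\nabla\cdot F=f$, so that
\begin{equation*}
\BB F(t)=\int_0^t\PP e^{(t-s)\Delta}f(s)\,ds.
\end{equation*}
Theorem \ref{thm;main} provides the solution $u$, and Remark \ref{rem;cont} gives its continuity in $L^2_{loc}$. The last estimate of the theorem is \eqref{eq;mass} applied to $u\otimes u$.\qed

\begin{thebibliography}{99}

\bibitem{BSS} T. Barker, G. Seregin and V. \v Sver\'ak, On stability of weak Navier-Stokes solutions with large $L^{3,\infty}$ initial data, Comm. Partial Differential Equations 43 (2018), 628--651.

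\bibitem{Barraza} O. Barraza, Self-similar solutions in weak $L^p$-spaces of the Navier-Stokes equations, Rev. Mat. Iberoam. 12 (1996), 411--439.

\bibitem{BT} Z. Bradshaw and T.-P. Tsai, Global existence, regularity, and uniqueness of infinite energy solutions to the Navier-Stokes equations, arXiv:1907.00256.

\bibitem{BV} T. Buckmaster and V. Vicol, Nonuniqueness of weak solutions to the Navier-Stokes equation, Ann. of Math. 189 (2019), 101--144.

\bibitem{BMS} J. Burczak, S. Modena and L. Sz\'ekelyhidi Jr., Non uniqueness of power-law flows, Comm. Math. Phys. 388 (2021), 199--243.

\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier-Stokes equations, preprint (2025).

\bibitem{CH} A. Cheskidov and H. Hou, On non-uniqueness of mild solutions and stationary singular solutions to the Navier-Stokes equations, arXiv:2603.03666.

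\bibitem{CL} A. Cheskidov and X. Luo, Sharp nonuniqueness for the Navier-Stokes equations, Invent. Math. 229 (2022), 987--1054.

\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.

\bibitem{Ferreira} L. C. F. Ferreira, On a bilinear estimate in weak-Morrey spaces and uniqueness for Navier-Stokes equations, J. Math. Pures Appl. 105 (2016), 228--247.

\bibitem{Fujii} M. Fujii, Sharp non-uniqueness for the Navier-Stokes equations in scaling critical spaces, arXiv:2602.19846.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, In\'egalit\'es de Sobolev pr\'ecis\'ees, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, \'Ecole Polytechnique, Exp. IV.

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations, arXiv:2611.06117.

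\bibitem{JS} H. Jia and V. \v Sver\'ak, Local-in-space estimates near initial time for weak solutions of the Navier-Stokes equations and forward self-similar solutions, Invent. Math. 196 (2014), 233--265.

\bibitem{Kato} T. Kato, Strong solutions of the Navier-Stokes equation in Morrey spaces, Bol. Soc. Brasil. Mat. 22 (1992), 127--155.

\bibitem{KY} H. Kozono and M. Yamazaki, Local and global unique solvability of the Navier-Stokes exterior problem with Cauchy data in the space $L^{n,\infty}$, Houston J. Math. 21 (1995), 755--799.

\bibitem{LeiRen} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{LR} P. G. Lemari\'e-Rieusset, The Navier-Stokes equations in the critical Morrey-Campanato space, Rev. Mat. Iberoam. 23 (2007), 897--930.

\bibitem{Meyer} Y. Meyer, Wavelets, paraproducts, and Navier-Stokes equations, Current Developments in Mathematics 1996, International Press, 105--212.

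\bibitem{OT} T. Okabe and Y. Tsutsui, Remark on the strong solvability of the Navier-Stokes equations in the weak $L^n$ space, arXiv preprint (2017).

\bibitem{OpenAI} OpenAI, Finite time blowup for Navier-Stokes, preprint (2026).

\bibitem{Taylor} M. E. Taylor, Analysis on Morrey spaces and applications to Navier-Stokes and other evolution equations, Comm. Partial Differential Equations 17 (1992), 1407--1456.

\bibitem{Wiedemann} E. Wiedemann, Existence of weak solutions for the incompressible Euler equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 727--730.

\bibitem{Yamazaki} M. Yamazaki, The Navier-Stokes equations in the weak-$L^n$ space with time-dependent external force, Math. Ann. 317 (2000), 635--675.

\end{thebibliography}

\end{document}
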